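# The optimal constant in adaptive covariance matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Yuan (2012) showed that one estimator attains the minimax rate under the spectral norm over every class of bandable covariance matrices. We determine the best constant in their theorem. It takes four forms according to the dimension, and a single estimator attains all four without knowing the class. The four ranges cover every growing dimension for which consistent estimation is possible, apart from three transition zones. In three ranges the constant is the minimax constant. In the fourth, which contains the usual high-dimensional setting, it is strictly larger, so exact adaptation is impossible. The estimator shrinks the eigenvalues of tapered blocks of the sample covariance matrix. Its taper is chosen by a new rule that compares spectral norm errors without losing a constant factor.

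*Key words:* adaptive estimation, bandable covariance matrix, eigenvalue shrinkage, exact constant, spectral norm.

## 1. Introduction

When the dimension is large, a covariance matrix can be estimated accurately only under structural assumptions. For ordered variables, the standard assumption is that the entries decay away from the diagonal. The rates of convergence under this assumption are well understood. This paper is about the constants.

We observe $n$ independent $N(\mu,\Sigma)$ vectors in $\mathbb R^p$. For $\alpha,M>0$ and $M_0>1$, the bandable class of Bickel and Levina (2008) is

$$
\mathcal C_\alpha(M_0,M)=\Big\{\Sigma:\ \max_j\sum_{i:|i-j|\ge k}|\sigma_{ij}|\le Mk^{-\alpha}\ \ \forall k\ge1,\quad M_0^{-1}\le\lambda_{\min}(\Sigma)\le\lambda_{\max}(\Sigma)\le M_0\Big\}.
$$

With $\|\cdot\|$ the spectral norm, write

$$
\mathcal R_n(\hat\Sigma)=\sup_{\Sigma\in\mathcal C_\alpha(M_0,M)}\mathbb E\|\hat\Sigma-\Sigma\|^2,\qquad \mathcal R_n^*=\inf_{\hat\Sigma}\mathcal R_n(\hat\Sigma).
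$$

Cai, Zhang and Zhou (2010) found the order of $\mathcal R_n^*$ and attained it by tapering with a bandwidth that depends on $\alpha$. The main theorem of Cai and Yuan (2012) states that a block thresholding estimator satisfies

$$
\mathcal R_n(\hat\Sigma)\le C\phi_n,\qquad \phi_n=\min\Big\{n^{-2\alpha/(2\alpha+1)}+\frac{\log p}{n},\ \frac pn\Big\},\tag{1.1}
$$

for every class, with an unspecified $C=C(\alpha,M_0,M)$. We call an estimator with this property *rate adaptive*.

Later work has treated plain banding (Xiao and Bunea, 2014), convex banding (Bien, Bunea and Xiao, 2016), missing data (Cai and Zhang, 2016), bandable Cholesky factors (Liu and Ren, 2020) and covariance operators (Al-Ghattas et al., 2024). Most recently, Huang, Ing and Tsay (2026) proved (1.1) for banding and tapering with a data-driven bandwidth, allowing dependent observations. These results hold up to constant factors, and to our knowledge the best constant in (1.1) has not been identified.

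Two questions remain. How small can that constant be? And can one estimator have risk $(1+o(1))\mathcal R_n^*$ over all classes, as in the theory of Efromovich and Pinsker (1984) for function estimation? To state the answers, put

$$
t_n=\Big(\frac{\alpha^2(\alpha+1)M^2\,n}{(2\alpha+1)M_0^2}\Big)^{1/(2\alpha+1)},\qquad r_n=(\alpha+1)Mt_n^{-\alpha}=\frac{\sqrt{(\alpha+1)(2\alpha+1)}}{\alpha}\,M_0\sqrt{\frac{t_n}{n}}.\tag{1.2}
$$

Fix a sequence $\omega_n\to\infty$, as slowly as desired, and write $a\ll b$ for $\omega_na\le b$. Define $\psi_n$ as follows.

| Range | Dimension | $\psi_n$ |
|---|---|---|
| A | $1\ll p\ll n^{1/(2\alpha+2)}$ | $4M_0^2\,p/n$ |
| B | $n^{1/(2\alpha+2)}\ll p\ll n^{1/(2\alpha+1)}$ | $M_0^2\,p/n$ |
| C | $\log p\ll n^{1/(2\alpha+1)}\ll p$ | $r_n^2=(\alpha+1)^2M^{\frac{2}{2\alpha+1}}\Big(\dfrac{(2\alpha+1)M_0^2}{\alpha^2(\alpha+1)\,n}\Big)^{\frac{2\alpha}{2\alpha+1}}$ |
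| D | $n^{1/(2\alpha+1)}\ll\log p\ll n$ | $4M_0^2(\log p)/n$ |

We construct one rate adaptive estimator whose risk is $(1+o(1))\psi_n$ for every class and in all four ranges, and we show that no rate adaptive estimator does better. In ranges A, B and D, $\psi_n$ is also the asymptotic minimax risk. In range C it exceeds the minimax risk by a factor that stays away from one, so the second question has a negative answer. If $p\ge n$ grows polynomially in $n$, every class is in range C.

Several ingredients come from earlier work.

- Averaging over diagonal blocks is due to Cai, Zhang and Zhou (2010).
- Our shrinkage function is a smoothed form of the operator norm shrinker for spiked models (Donoho, Gavish and Johnstone, 2018; Donoho and Feldman, 2022). Outliers of spiked band matrices were studied by Au (2023).
- The selection rules have the form of those of Lepski (1991) and Goldenshluger and Lepski (2011). Unbiased estimation of matrix powers by products of independent observations appears in Kong and Valiant (2017).
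- The lower bound in range C uses the second moment method for spiked models, as in Perry et al. (2018).
- The calculation behind $r_n$ parallels optimal recovery in the supremum norm (Korostelev, 1993; Donoho, 1994). For losses of efficiency under adaptation in that setting, see Tsybakov (1998).

Section 2 constructs the estimator. Section 3 states the results and the two main tools. Section 4 discusses what remains open, and Section 5 contains the proofs.

## 2. Block shrinkage

Let $\ell=\log(np)$, and let $\circ$ denote the entrywise product. The largest absolute row sum $\|A\|_1$ bounds $\|A\|$ when $A$ is symmetric. Vectors and matrices are extended by zeros to the index set $\mathbb Z$. A *block* is an interval of integers that meets $\{1,\dots,p\}$, and $A_I$ is the restriction of $A$ to $I\times I$.

The blocks of length $m$ split into $m$ families of disjoint blocks. Hence any matrices $A^I$ supported on $I\times I$ satisfy

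$$
\Big\|m^{-1}\sum_{|I|=m}A^I\Big\|\le\max_I\|A^I\|.\tag{2.1}
$$

Let $F_m=((1-|i-j|/m)_+)_{i,j}$. For a $p\times p$ matrix $A$ we have $F_m\circ A=m^{-1}\sum_{|I|=m}A_I$, so $\|F_m\circ A\|\le\max_I\|A_I\|$. If $A_{ij}=0$ for $|i-j|\ge b$, and $b\le m$, then

$$
\|(1-F_m)\circ A\|=(b/m)\|(1-F_b)\circ A\|\le2(b/m)\|A\|.\tag{2.2}
$$

The construction depends on an integer $B\ge2$, which will grow slowly with $n$. The tuning constants $\varepsilon,\Lambda,K,q,\rho,\eta,\kappa,H$ depend only on $B$. They are fixed in this order in Section 5.3, with $\varepsilon<1/10$.

An orthogonal transformation of the data gives $n-1$ independent $N(0,\Sigma)$ vectors. Divide them into a pilot sample and two validation samples, each of size $\lfloor\varepsilon n\rfloor$, and a main sample of size $n_1$ containing the rest.

### 2.1. Construction of the pilot

Let $S$ be the covariance matrix of a sample of size $N$. Put $\hat\tau=\max_{|I|=\lceil\ell\rceil}\|S_I\|$ and $\lambda=42\hat\tau\sqrt{\ell/N}$. Let $s_\lambda$ be entrywise soft thresholding at level $\lambda$. With the taper $T_b=2F_{2b}-F_b$, define

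$$
\tilde\Sigma_b=T_b\circ S+(1-T_b)\circ s_\lambda(S).
$$

The bandwidth ranges over the grid $b=2^jb_0\le N/8$, $j\ge0$, where $b_0=\lceil\varepsilon^3\ell\rceil$. Let $\hat b$ be the smallest grid point such that

$$
\|\tilde\Sigma_{\hat b}-\tilde\Sigma_{b}\|\le\Lambda\hat\tau\sqrt{(b+\ell)/N}\quad\text{for all grid points }b>\hat b.\tag{2.3}
$$

The pilot $\check\Sigma$ is $\tilde\Sigma_{\hat b}$ computed from the pilot sample. The same rule applied to the main sample, with $\Lambda$ replaced by $500$, gives an estimator $\hat\Sigma_0$.

### 2.2. Shrinking the blocks

Put $\tau=\|\check\Sigma\|$ and $\Delta=\Sigma-\check\Sigma$. To each vector of the main sample add an independent $N(0,\tau\mathrm{Id}-\check\Sigma)$ vector indexed by $\{1-n,\dots,p+n\}$. Given the pilot, the new vectors have covariance $\tau\mathrm{Id}+\Delta$. This step subtracts the pilot and makes the noise nearly isotropic. Let $S^\sharp$ be the sample covariance matrix of the new vectors.

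Let $f$ be the odd function that vanishes on $[-2,2]$ and satisfies

$$
f(\theta+1/\theta)=\theta\min\{1,(\theta-1-\varepsilon)_+/\varepsilon\},\qquad\theta\ge1.
$$

It vanishes for $|y|\le2+\varepsilon^2/2$ and has a finite Lipschitz constant $L_f$. We apply it to symmetric matrices through their eigenvalues.

The candidate tapers are

$$
w(d)=\min\{1,(u/d)^{a+1}\},\qquad a\in\varepsilon\mathbb N\cap(0,B+1],\quad u\in(1+\varepsilon)^{\mathbb N}\cap[\ell,\,n/\log^3n].
$$

On each block $I$ of length $m=m_w=\lceil Ku\rceil$, put

$$
W_{ij}=w(\min\{|i-j|,m-|i-j|\}),\qquad d_W=\sum_{j\ne i}W_{ij}^2,\qquad\nu=\tau\sqrt{d_W/n_1}.\tag{2.4}
$$

The circular distance makes $d_W$ independent of $i$. Define

$$
Y=W\circ(S_I^\sharp-\tau\mathrm{Id}),\qquad\hat A_I=\nu f(Y/\nu),\tag{2.5}
$$

and reset $\hat A_I$ to zero if $\|\hat A_I\|_F>\eta\sqrt{mu/n}$. Let $\hat A_w$ be the restriction of $m^{-1}\sum_I\hat A_I$ to $\{1,\dots,p\}^2$. The candidate estimator is $\hat\Sigma_w=\check\Sigma+\hat A_w$.

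### 2.3. Selection of the taper

Split a validation sample into $q$ equal groups, discarding any remainder, with covariance matrices $S^{(1)},\dots,S^{(q)}$. Let $D_1,D_2$ be symmetric matrices on a block $J$ of length $m$. Let $\Pi$ project onto the $\lceil\rho m\rceil$ eigenvectors of $D_1-D_2$ with the largest absolute eigenvalues. Define

$$
v_J(D_1,D_2)=\big\|\Pi(S_J^{(1)}-D_1)\cdots(S_J^{(q)}-D_1)\Pi\big\|^{1/q}.
$$

For tapers $w,w'$ with bandwidths $u,u'$, let $\bar v(w,w')$ be the maximum of $v_J((\hat\Sigma_w)_J,(\hat\Sigma_{w'})_J)$ over the blocks of length $\lceil K^2\max(u,u')\rceil$. Here we use the first validation sample. With $\pi(w)=\varepsilon\sqrt{u/n}$, let $\hat w$ minimize

$$
\max_{w'}\{\bar v(w,w')-\pi(w')\}+\pi(w),\tag{2.6}
$$

and set $\hat\Sigma_1=\hat\Sigma_{\hat w}$.

### 2.4. The final estimator

For moderate $p$ we also need an estimator $\hat\Sigma_2$ that treats the whole matrix as one block. Let $S$ be the covariance matrix of the pilot sample and $N=\lfloor\varepsilon n\rfloor$. Take as a new pilot $\check\Sigma$ the Frobenius projection of $s_{\kappa/\sqrt n}(S)$ onto the convex set

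$$
\{A=A^{\mathsf T}:\|A-S\|\le7B\sqrt{2p/N}\}.
$$

With this pilot, form $\nu$ and $Y$ as in (2.4) and (2.5), taking $I=\{1,\dots,p\}$ and $W\equiv1$. If

$$
\|Y\|_F^2\le(1+2\eta^2)p\nu^2,\tag{2.7}
$$

set $\hat\Sigma_2=\check\Sigma+\nu f(Y/\nu)$. Otherwise let $\hat\Sigma_2$ be the covariance matrix of the main sample.

Put $\beta=B/(B+1)$ and $s_p=\sqrt{p/n}$. The estimator $\hat\Sigma$ is defined in five cases.

1. If $p\le n^{1/(2B+3)}$, use the ordinary sample covariance matrix.
2. If $n^{1/(2B+3)}<p\le n^\beta$, clip all eigenvalues of $\hat\Sigma_1-\hat\Sigma_2$ to $[-\varepsilon s_p,\varepsilon s_p]$, except the $\lceil\rho p\rceil$ largest in modulus. Add the result to $\hat\Sigma_2$ to obtain $\hat\Sigma_1'$. Compute $v_J(\hat\Sigma_1',\hat\Sigma_2)$ on $J=\{1,\dots,p\}$ from the second validation sample. Use $\hat\Sigma_1'$ if this is at most $s_p$, and $\hat\Sigma_2$ otherwise.
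3. If $p>n^\beta$ and $\ell\le n^\beta$, use $\hat\Sigma_0$ when $\|\hat\Sigma_1-\hat\Sigma_0\|\le H\sqrt{\ell/n}$, and $\hat\Sigma_1$ otherwise.
4. If $n^\beta<\ell\le10^{-5}n$, use $\hat\Sigma_0$.
5. If $\ell>10^{-5}n$, use zero.

In cases 2–4, replace the result by zero if its norm exceeds $\sqrt n$, and then average over the added Gaussian vectors. By Jensen's inequality, averaging does not increase the risk.

## 3. Adaptivity

**Theorem 3.1.** *For a suitable sequence $B=B_n\to\infty$, depending only on $(\omega_n)$, the estimator $\hat\Sigma$ has the following properties for all $\alpha,M>0$ and $M_0>1$. It satisfies (1.1) for all $n\ge2$ and $p\ge1$, and in each of the ranges A–D,*

$$
\mathcal R_n(\hat\Sigma)\le(1+o(1))\,\psi_n.
$$

**Theorem 3.2.** *In ranges A, B and D, $\mathcal R_n^*\ge(1-o(1))\psi_n$. In range C, every estimator that satisfies (1.1) over $\mathcal C_{\alpha'}(M_0,M)$ for at least one $\alpha'>\alpha$ has risk at least $(1-o(1))\psi_n$ over $\mathcal C_\alpha(M_0,M)$.*

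Thus $\psi_n$ is the smallest asymptotic risk of a rate adaptive estimator, and one estimator attains it for all classes. The restriction in range C cannot be removed.

**Theorem 3.3.** *In range C, with $c_\alpha=\alpha/\{(2\alpha+1)(16\alpha+1)\}$,*

$$
\big(\tfrac14-o(1)\big)\psi_n\le\mathcal R_n^*\le(1-c_\alpha+o(1))^2\psi_n.
$$

*Consequently, no estimator is asymptotically minimax over two classes $\mathcal C_\alpha(M_0,M)$ and $\mathcal C_{\alpha'}(M_0,M)$, $\alpha<\alpha'$, that are both in range C.*

### 3.1. Main strategy

After the pilot is subtracted, the unknown matrix has approximately low rank on every block. The noise in (2.5) has norm about $2\nu$, but shrinkage reduces the error to $\nu$. For the taper with $(a,u)=(\alpha,t_n)$, this error is $2\alpha r_n/(2\alpha+1)$ and the bias is at most $r_n/(2\alpha+1)$. The two add up to $r_n$.

The main difficulty is to select the taper without losing a constant factor. A small validation sample cannot estimate the error of a candidate. It can, however, estimate the part of the error that is visible from a given low-dimensional subspace. This suffices because any two candidates differ by a matrix of approximately low rank.

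### 3.2. Shrinkage inequality

**Theorem 3.4.** *There is $\gamma=\gamma(\varepsilon)>0$, and for each $K'\ge2$ there are positive $\eta_0,c,m_0$ depending on $(\varepsilon,K')$, with the following property.*

*Let $W$ be the $m\times m$ matrix in (2.4) for a nonincreasing $w\ge0$ with $w(0)=1$, where $m\ge m_0$ and $d_W\ge m/K'$. Let $S$ be the sample covariance matrix of $N$ independent $N(0,\tau\mathrm{Id}+\Delta)$ vectors. Put $Y=W\circ(S-\tau\mathrm{Id})$ and $\nu=\tau\sqrt{d_W/N}$. Suppose that*

$$
\big(\sqrt{m/N}+\|\Delta\|/\tau\big)\log m\le\eta_0,
$$

*and that $W\circ\Delta=A_1+A_2$ for symmetric matrices with $\|A_1\|\le\gamma\nu$ and $\|A_2\|_F\le\eta_0\nu\sqrt m$. Then, with probability at least $1-e^{-cm}$,*

$$
\|\nu f(Y/\nu)-W\circ\Delta\|\le(1+4\varepsilon)\nu,\qquad\|\nu f(Y/\nu)\|_F\le L_f\|A_2\|_F.\tag{3.1}
$$

*For any fixed orthogonal projection $P'$ of rank at most $\eta_0m$, with the same probability,*

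$$
\|Y-W\circ\Delta\|\le(2+\varepsilon)\nu,\qquad\|P'(Y-W\circ\Delta)P'\|\le\varepsilon\nu.\tag{3.2}
$$

### 3.3. Comparison inequality

**Theorem 3.5.** *Let $q$ be even with $(\varepsilon/4)^{2/q}\ge1-\varepsilon/4$. Let $0<\xi\le\varepsilon/4$ and $\|\Sigma\|\le B$. There is $\rho=\rho(B,\varepsilon,q,\xi)>0$ with the following property.*

*Let $D_1,D_2$ be fixed symmetric matrices on a block $J$ of length $m$, where $1/\rho\le m\le\varepsilon n/(4q)$. Put $e_i=\|D_i-\Sigma_J\|$, $g=\|(D_1-D_2)(\mathrm{Id}-\Pi)\|$ and $v=v_J(D_1,D_2)$. Then, with probability at least $1-4qe^{-\rho m}$,*

$$
v\le(1+\xi)e_1+\xi\sqrt{m/n},\tag{3.3}
$$

$$
e_1\le(1+\varepsilon)\max\big\{e_2+g,\ v+\xi\sqrt{m/n}\big\}.\tag{3.4}
$$

So $v$ is essentially a lower confidence bound for $e_1$, and it is accurate whenever $D_1$ is noticeably worse than $D_2$. We shall also use the elementary bound $g\le\|D_1-D_2\|_F/\sqrt{\rho m}$.

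## 4. Discussion

The price of adaptation in range C has a simple source. The class contains matrices at distance nearly $r_n$ from a multiple of the identity, whose mixture is contiguous to it. A rate adaptive estimator is very accurate at that multiple of the identity, so it must make an error of nearly $r_n$ under the mixture. An estimator that knows the class can keep some of the noise in the bulk of the spectrum. That noise is correlated with the undetectable signal, and keeping it lowers the worst-case error.

Two problems remain open. We do not determine the constant in the transition zones $p\asymp n^{1/(2\alpha+2)}$, $p\asymp n^{1/(2\alpha+1)}$ and $\log p\asymp n^{1/(2\alpha+1)}$, where our estimator is only shown to be rate optimal. Also, Theorem 3.3 brackets the nonadaptive minimax constant in range C without identifying it.

The results are asymptotic and use the Gaussian assumption. One tuning constant comes from a compactness argument, so we give no rate for the $o(1)$ terms and make no claim about performance in small samples.

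## 5. Proofs

We use the following consequence of the singular value bounds of Davidson and Szarek (2001). Let $S$ be the sample covariance matrix of $N$ independent $N(0,\Sigma)$ vectors in dimension $d$, and let $\delta=(\sqrt d+\sqrt{2x})/\sqrt N$. With probability at least $1-2e^{-x}$,

$$
\|S-\Sigma\|\le\|\Sigma\|(2\delta+\delta^2).\tag{5.1}
$$

The right side is at most $7\|\Sigma\|\sqrt{(d+x)/N}$ when $d+x\le N$. We also use Gaussian concentration for Lipschitz functions, and the fact that an $L$-Lipschitz real function acts on symmetric matrices as an $L$-Lipschitz map in Frobenius norm. Three lemmas are proved at the end of the section.

### 5.1. Proof of Theorem 3.4

Let $\mu_j$ be the moments of the semicircle law on $[-2,2]$.

**Lemma 1.** *Let $S_0$ be the sample covariance matrix of $N$ standard Gaussian vectors in $\mathbb R^m$, and let $1\le x\le m\le N/2$. We can write $S_0=\mathrm{Id}+G/\sqrt N+D+R$, where $D$ is diagonal and $G$ is symmetric with zero diagonal and independent $N(0,1)$ entries above it. With probability at least $1-Cme^{-x}$,*

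$$
\|G\|\le C\sqrt m,\qquad\|D\|\le C\sqrt{x/N},\qquad\|R\|\le Cm/N,
$$

*where $C$ is absolute.*

**Lemma 2.** *There is $\gamma=\gamma(\varepsilon)\in(0,\varepsilon^2/6]$ with the following property. Suppose that symmetric matrices $A,Z,R$ and an orthogonal projection $P$ satisfy*

$$
A=PAP,\quad\|Z\|\le2+\gamma,\quad\|R\|\le3\gamma,\quad\|PZ^jP-\mu_jP\|\le\gamma\ \text{ for }1\le j\le1/\gamma.
$$

*Then $\|f(A+Z+R)-A\|\le1+3\varepsilon$.*

Write $S=(\tau\mathrm{Id}+\Delta)^{1/2}S_0(\tau\mathrm{Id}+\Delta)^{1/2}$. Then $S-\tau\mathrm{Id}-\Delta$ differs from $\tau(S_0-\mathrm{Id})$ by at most $3\|\Delta\|\|S_0-\mathrm{Id}\|$ in norm.

The matrix $W$ is a convex combination of circular band indicators, each of whose Fourier coefficients have absolute sum at most $C\log m$. Thus multiplication by $W$ has norm at most $C\log m$, and it leaves diagonal matrices unchanged. Lemma 1 with $x=\eta_0m$ gives

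$$
Y=W\circ\Delta+\nu Z+\nu R',\qquad Z=W\circ G/\sqrt{d_W},\qquad\|R'\|\le C\sqrt{K'\eta_0}\le\gamma,\tag{5.2}
$$

once $\eta_0$ is small.

The entries of $Z$ have variances at most $1/d_W$, summing to one in each row. For such a matrix, Theorem 1.1 of Bandeira and van Handel (2016) states that

$$
\mathbb E\|Z\|\le(1+\delta)\Big\{2+6\sqrt{\log m/(d_W\log(1+\delta))}\Big\},\qquad0<\delta\le1/2.
$$

By Gaussian concentration, $\|Z\|\le2+\gamma$ outside an event of probability $e^{-cm}$.

Let $\varphi_j(y)$ be the $j$th power of $y$ clipped to $[-3,3]$. The law of $Z$ is invariant under conjugation by diagonal sign matrices and by cyclic shifts. Hence $\mathbb E\varphi_j(Z)$ is a multiple of the identity. Wigner's moment calculation for this variance profile gives $m^{-1}\mathbb E\operatorname{tr}Z^k=\mu_k+O_k(1/d_W)$; see Molchanov, Pastur and Khorunzhii (1992). So the multiple tends to $\mu_j$ as $m\to\infty$, uniformly in $W$.

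For a unit vector $z$, the function $z^{\mathsf T}\varphi_j(Z)z$ is $C_j/\sqrt{d_W}$-Lipschitz in the entries of $G$. Concentration and a $1/4$-net of the range of $P$ therefore give a constant $c_1=c_1(\varepsilon,K')>0$ such that, for each fixed $P$ of rank at most $c_1m$,

$$
\|PZ^jP-\mu_jP\|\le\gamma,\qquad1\le j\le1/\gamma,\tag{5.3}
$$

outside an event of probability $e^{-cm}$.

Write $A_2/\nu=A+A'$, where $A$ retains the eigenvalues exceeding $\gamma$ in modulus. Its rank is at most $\eta_0^2m/\gamma^2\le c_1m$. Apply Lemma 2 with $P$ the projection onto the range of $A$ and $R=A_1/\nu+A'+R'$. This gives the first bound in (3.1).

Since $\|Z+A_1/\nu+R'\|\le2+\varepsilon^2/2$, the function $f$ vanishes at this matrix. The Lipschitz property gives the second bound in (3.1). Finally, (3.2) follows from (5.2) and from (5.3) with $P=P'$ and $j=1$. ∎

### 5.2. Proof of Theorem 3.5

Put $E=\Sigma_J-D_1$ and $N_i=S_J^{(i)}-\Sigma_J$. Let $N\ge\varepsilon n/(2q)$ be the group size, and let $\delta=7B\sqrt{2m/N}$. Telescoping gives

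$$
\Pi\prod_{i=1}^q(E+N_i)\,\Pi-\Pi E^q\Pi=\sum_{i=1}^q\Pi E^{i-1}N_i\prod_{j>i}(E+N_j)\,\Pi.
$$

Given the groups after the $i$th, the $i$th term involves $N_i$ only through its compression to a fixed subspace of dimension at most $2\lceil\rho m\rceil$. By (5.1), with probability at least $1-4qe^{-\rho m}$, each of these compressions has norm at most $2\sqrt\rho\,\delta$ and each $\|N_i\|\le\delta$.

The sum then has norm at most $2q\sqrt\rho\,(e_1+\delta)^q$. With $v_0=\|\Pi E^q\Pi\|^{1/q}$ and $\rho$ small enough,

$$
|v-v_0|\le(2q\sqrt\rho)^{1/q}(e_1+\delta)\le\xi\big(e_1+\sqrt{m/n}\big).
$$

Since $v_0\le e_1$, this proves (3.3).

For (3.4), suppose $e_1>(1+\varepsilon)(e_2+g)$. Let $z$ be a unit eigenvector of $E$ with $\|Ez\|=e_1$. Then

$$
e_1\le e_2+\|(D_1-D_2)z\|\le e_2+g+2e_1\|\Pi z\|,
$$

so $\|\Pi z\|\ge\varepsilon/4$. As $q$ is even, $E^q\succeq e_1^qzz^{\mathsf T}$. Hence $v_0\ge(\varepsilon/4)^{2/q}e_1\ge(1-\varepsilon/4)e_1$. It follows that $(1-\varepsilon/2)e_1\le v+\xi\sqrt{m/n}$, which implies (3.4). ∎

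### 5.3. Proof of Theorem 3.1

Fix $B$, and suppose that $\alpha,M\in[1/B,B]$ and $1<M_0\le B$. We take $n$ sufficiently large in terms of $B$. When a range A–D is mentioned, $\omega_n$ is also taken sufficiently large in terms of $B$.

Constants $C$ depend only on $B$, and not on the tuning constants. Constants $C'$ depend only on $(\alpha,M_0,M)$ and are bounded over the above set of parameters. The bounds below hold together with probability at least $1-n^{-3}$, uniformly over the class. We call this *high probability*.

**Lemma 3.** *In Section 2.1, let $N\ge\lfloor\varepsilon n\rfloor$, $\ell\le10^{-4}N$ and $\Lambda\ge500$. With probability $1-O(n^{-4})$, the following hold.*

*First, $\|\Sigma\|/2\le\hat\tau\le2\|\Sigma\|$. Second, for every grid point $b$ we have $\Sigma-\tilde\Sigma_b=U_b+V_b$, where $U_b=T_b\circ(\Sigma-S)$ and*

$$
\|U_b\|\le60\|\Sigma\|\sqrt{(b+\ell)/N},\qquad|(V_b)_{ij}|\le\min\{|\sigma_{ij}|,2\lambda\}\,\mathbb I(|i-j|>b).
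$$

*Third, $\hat b\le b$ for every grid point $b$ satisfying*

$$
8Mb^{-\alpha}\le\Lambda\|\Sigma\|\sqrt{(b+\ell)/N}.\tag{5.4}
$$

#### 5.3.1. The block shrinkage estimator

Let $t$ be any number with $\max(t_n,H\ell)\le t\le n/(2\log^3n)$. Put

$$
s=\sqrt{t/n},\qquad r=\alpha^{-1}\sqrt{(\alpha+1)(2\alpha+1)}\,M_0s.
$$

By (1.2), $Mt^{-\alpha}\le r/(\alpha+1)$, and $r=r_n$ when $t=t_n$. We show that, with high probability,

$$
\|\hat\Sigma_1-\Sigma\|\le(1+C\varepsilon)r.\tag{5.5}
$$

*The pilot.* Let $\gamma_1=\min\{\varepsilon,\gamma/(2B)\}$. Make three choices in turn:

- $\theta_1<1/8$ with $C\sqrt{\theta_1/\varepsilon}\le\gamma_1/2$;
- $\Lambda\ge500$ so that (5.4) holds for all $b\ge\theta_1t/2$;
- $\theta_2<\theta_1$ with $C\Lambda\sqrt{\theta_2/\varepsilon}\le\gamma_1/2$.

These choices do not depend on $t$, because $Mb^{-\alpha}\le C(t/b)^\alpha s$. If $H\ge2/\theta_2$, the grid meets both intervals $[\theta_it/2,\theta_it]$. In particular, $\hat b\le\theta_1t$.

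Let $b'$ be a grid point in $[\theta_2t/2,\theta_2t]$, and put $b=\max(\hat b,b')$. Then $\Delta=\Delta_1+\Delta_2$, where

$$
\Delta_1=U_b+\tilde\Sigma_b-\tilde\Sigma_{\hat b},\qquad\Delta_2=V_b.
$$

The difference $\tilde\Sigma_b-\tilde\Sigma_{\hat b}$ is zero unless $b=b'$, in which case (2.3) bounds it. With $\Gamma=C\theta_2^{-B}\ge1$, Lemma 3 gives

$$
\|\Delta_1\|\le\gamma_1s,\qquad(\Delta_1)_{ij}=0\ \text{ for }|i-j|>t,\tag{5.6}
$$

$$
|(\Delta_2)_{ij}|\le|\sigma_{ij}|,\qquad\|\Delta_2\|_1\le\Gamma s,\qquad\max_i\sum_j(\Delta_2)_{ij}^2\le2\lambda\Gamma s\le\frac{C\Gamma s^2}{\sqrt{\varepsilon H}}.\tag{5.7}
$$

In particular, $\|\Delta\|\le2\Gamma s$ and $1/(2B)\le\tau\le(1+\varepsilon)M_0$. From now on we condition on the pilot.

For $m\ge Kt$, split $\Delta_2$ at distance $\sqrt K\,t$ from the diagonal. This gives

$$
\|(1-F_m)\circ\Delta\|\le2\gamma_1s+\Gamma s/\sqrt K+M(\sqrt K\,t)^{-\alpha}\le C\varepsilon s,\tag{5.8}
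$$

on choosing $K\ge\Gamma/\varepsilon$ large enough.

*A good candidate.* Let $w_*$ be a taper with $a\in[\alpha,\alpha+\varepsilon]$ and $u\in[t,(1+\varepsilon)t]$. Then

$$
u\le d_W\le2\int_0^\infty w_*^2=\frac{4u(a+1)}{2a+1},\qquad\text{so}\qquad\frac{s}{2B}\le\nu\le(1+C\varepsilon)\frac{2\alpha}{2\alpha+1}\,r.\tag{5.9}
$$

By (5.6), $W\circ(\Delta_1)_I=(\Delta_1)_I$. Also $W_{ij}\ge w_*(|i-j|)$ and $1-w_*(d)=\int_0^d|w_*'(x)|\,dx$. The tail condition therefore yields

$$
\|(1-W)\circ\Delta_I\|_1\le\int_u^\infty Mx^{-\alpha}|w_*'(x)|\,dx=\frac{(a+1)Mu^{-\alpha}}{a+\alpha+1}\le\frac{(1+\varepsilon)r}{2\alpha+1}.\tag{5.10}
$$

Apply Theorem 3.4 with $K'=2K$, $A_1=(\Delta_1)_I$ and $A_2=W\circ(\Delta_2)_I$. Its hypotheses hold for large $H$ by (5.6), (5.7) and $u\le n/\log^3n$. For large $H$, the second bound in (3.1) also shows that $\hat A_I$ is not reset to zero. Since $m\ge H\ell$, a union bound covers all blocks.

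By (5.9) and (5.10), $\|\hat A_I-\Delta_I\|\le(1+C\varepsilon)r$ for every $I$. Now (2.1) and (5.8) give

$$
e_*:=\|\hat\Sigma_{w_*}-\Sigma\|\le(1+C\varepsilon)r.\tag{5.11}
$$

*The selected candidate.* Choose $q$ and $\rho$ by Theorem 3.5, with $\xi=\varepsilon/(4K)$. For the blocks in $\bar v(w,w')$ we then have $\xi\sqrt{m/n}\le\pi(w)+\pi(w')$.

Condition on the candidates. Apply the theorem to all ordered pairs containing $w_*$ and to all their blocks. These blocks have length at least $H\ell$, so a union bound applies when $H$ is large.

By (3.3), the criterion (2.6) at $w_*$ is at most $(1+\varepsilon)e_*+2\pi(w_*)$. Since $\hat w$ minimizes the criterion,

$$
\bar v(\hat w,w_*)+\pi(\hat w)\le(1+\varepsilon)e_*+3\pi(w_*)\le(1+C\varepsilon)r.\tag{5.12}
$$

In particular, the bandwidth $\hat u$ of $\hat w$ satisfies $\sqrt{\hat u/n}\le Cs/\varepsilon$.

Let $J$ be a block used in $\bar v(\hat w,w_*)$, and let $m$ be its length. For $w\in\{\hat w,w_*\}$, at most $3m/m_w$ disjoint blocks of length $m_w$ meet $J$. The resetting rule thus gives $\|(\hat A_w)_J\|_F\le\eta\sqrt{3mu/n}$. The pilot cancels in $\hat\Sigma_{\hat w}-\hat\Sigma_{w_*}$, so

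$$
g\le C\eta s/(\varepsilon\sqrt\rho)\le\varepsilon s
$$

for small $\eta$. Put $E=\hat\Sigma_1-\Sigma=\hat A_{\hat w}-\Delta$. From (3.4), (5.11) and (5.12), $\max_J\|E_J\|\le(1+C\varepsilon)r$.

Finally, $\hat A_{\hat w}$ vanishes at distance $m_{\hat w}\le2m/K$ or more from the diagonal. By (2.2) and (5.8),

$$
\|E\|\le\max_J\|E_J\|+\frac4K\big(\|E\|+2\Gamma s\big)+C\varepsilon s.
$$

Since $K\ge\Gamma/\varepsilon$, this proves (5.5).

#### 5.3.2. The estimator $\hat\Sigma_0$

Suppose $\ell\le10^{-5}n$. The first grid point satisfying (5.4) is at most $C'(t_n+\ell)$. Comparing $\hat\Sigma_0$ with the estimator at that point, Lemma 3 and (2.3) give

$$
\|\hat\Sigma_0-\Sigma\|\le C'\sqrt{(t_n+\ell)/n}.\tag{5.13}
$$

In range D we have $Mb_0^{-\alpha}\le\varepsilon\sqrt{\ell/n}$. Hence $\hat b=b_0$, and the error is at most $\|U\|+\varepsilon\sqrt{\ell/n}$, where $U=U_{b_0}$. With $m=\lceil b_0/\varepsilon\rceil$, (2.2) gives $(1-4\varepsilon)\|U\|\le\max_{|I|=m}\|U_I\|$.

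For a unit vector $z$, the matrix $T_{b_0}\circ zz^{\mathsf T}$ has Frobenius norm at most one. Therefore $z^{\mathsf T}Uz$ has the law of $n_1^{-1}\sum_{i\le n_1}\sum_ja_j(g_{ij}^2-1)$, with independent standard normal $g_{ij}$ and $\sum_ja_j^2\le M_0^2$. The inequality $\log\mathbb Ee^{a(g^2-1)}\le a^2/(1-2|a|)$ gives

$$
\mathbb P\big\{|z^{\mathsf T}Uz|>2M_0(\sqrt{x/n_1}+x/n_1)\big\}\le2e^{-x}.
$$

Use an $\varepsilon$-net of size $(3/\varepsilon)^m$ on each block, and take $x=\ell+m\log(3/\varepsilon)+4\log n\le(1+C\varepsilon)\log p$. In range D we obtain

$$
\|\hat\Sigma_0-\Sigma\|\le(2+C\varepsilon)M_0\sqrt{(\log p)/n}.\tag{5.14}
$$

#### 5.3.3. The single block estimator

Suppose $n^{1/(2B+3)}<p\le n^\beta$, and let $\Delta$ refer to the pilot of Section 2.4. By (5.1), the convex set used there contains $\Sigma$ with high probability. Hence

$$
\|\Delta\|\le Cs_p/\sqrt\varepsilon,\qquad\|\Delta\|_F\le\|s_{\lambda'}(S)-\Sigma\|_F,\qquad\lambda'=\kappa/\sqrt n.
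$$

Lemma 1 with $x=\sqrt p$ gives $Y=\Delta+\nu Z+\nu R'$ as in (5.2), now with $\|R'\|=o(1)$. With high probability, $\|Z\|_F^2=(1+o(1))p$ and $|\operatorname{tr}\Delta Z|\le\|\Delta\|_F$. Therefore

$$
\|Y\|_F^2=\|\Delta\|_F^2+(1+o(1))p\nu^2.
$$

So (2.7) holds if $\|\Delta\|_F\le\eta\nu\sqrt p$, and fails if $\|\Delta\|_F>2\eta\nu\sqrt p$. Choose $2\eta\le\eta_0$, where $\eta_0$ corresponds to $K'=2$. When (2.7) holds, Theorem 3.4 applies with $A_1=0$. When it fails, we use (5.1). In both cases,

$$
\|\hat\Sigma_2-\Sigma\|\le(2+C\varepsilon)M_0s_p.\tag{5.15}
$$

Now suppose in addition that $p\ge Hn^{1/(2\alpha+2)}$. Lemma 1 gives $S-\Sigma=G'+R$, where $G'=\Sigma^{1/2}G\Sigma^{1/2}/\sqrt N$ and $\|R\|=o(s_p)$. The inequality $|s_{\lambda'}(\theta+z)-\theta|\le|s_{\lambda'}(z)|+\min(|\theta|,2\lambda')$ yields

$$
\|\Delta\|_F\le\|s_{\lambda'}(G')\|_F+\Big(\sum_{i,j}\min(|\sigma_{ij}|,2\lambda')^2\Big)^{1/2}+o(p/\sqrt n).
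$$

The entries of $G'$ have variance at most $2B^2/N$, and $s_{\lambda'}(z)^2\le z^4/\lambda'^2$. So the first term has mean at most $Cp/(\varepsilon\kappa\sqrt n)$. It is $C/\sqrt N$-Lipschitz in the entries of $G$, so it exceeds its mean by only $o(p/\sqrt n)$ with high probability.

Splitting the sum at distance $k=\lceil n^{1/(2\alpha+2)}\rceil$ from the diagonal bounds it by

$$
Cp(k\lambda'^2+\lambda'k^{-\alpha})\le C\kappa^2p^2/(Hn).
$$

Taking $\kappa$ and then $H$ large gives $\|\Delta\|_F\le\eta\nu\sqrt p$. Thus (2.7) holds, and (3.1) gives

$$
\|\hat\Sigma_2-\Sigma\|\le(1+C\varepsilon)M_0s_p,\qquad\|\hat\Sigma_2-\Sigma\|_F\le(1+L_f)\eta\nu\sqrt p\le\tfrac12\varepsilon s_p\sqrt{\rho p},\tag{5.16}
$$

provided $\eta$ was chosen small enough.

#### 5.3.4. Bounding the estimation error

Note that $t_n\le n^\beta$ for large $n$.

*Small $p$.* In case 1, $\phi_n\asymp p/n$ and only range A can occur. Integrating (5.1) bounds the risk by $C'p/n$, and by $(4+\varepsilon)M_0^2p/n$ in range A.

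*Medium $p$.* In case 2, apply Theorem 3.5 to $\hat\Sigma_1'$ and $\hat\Sigma_2$. Clipping ensures $g\le\varepsilon s_p$. Whichever estimator is chosen, (3.4) bounds its error by

$$
(1+C\varepsilon)\max\{\|\hat\Sigma_2-\Sigma\|,\,s_p\}.
$$

Together with (5.15) and (5.16), this handles ranges A and B. It also gives the rate (1.1) when $p\le t_n$.

If $p>t_n$, then (5.16) holds, and so does (5.5) with $t=t_n$. Put $e=\|\hat\Sigma_1-\Sigma\|$. By (5.16), all but $\lceil\rho p\rceil$ eigenvalues of $\hat\Sigma_1-\hat\Sigma_2$ have modulus at most $e+\varepsilon s_p/2$. Hence

$$
\|\hat\Sigma_1'-\hat\Sigma_1\|\le(e-\varepsilon s_p/2)_+,
$$

and $\hat\Sigma_1'$ has error at most $2e$. By (3.3), $\hat\Sigma_2$ can be chosen only if $s_p\le4e$. The final error is therefore at most $C'r_n$. In range C we have $e\le\varepsilon s_p/2$, so the output is $\hat\Sigma_1$ itself and (5.5) applies.

*Large $p$.* In case 3, suppose first that $t_n\le H\ell$. By (5.5) with $t=H\ell$ and by (5.13),

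$$
\|\hat\Sigma_1-\hat\Sigma_0\|\le C\sqrt{H\ell/n}\le H\sqrt{\ell/n}.
$$

So the output is $\hat\Sigma_0$, and (5.13) and (5.14) apply. This covers range D.

If $t_n>H\ell$, both estimators have error at most $C'r_n$. The output is also within $H\sqrt{\ell/n}$ of $\hat\Sigma_1$, and this distance is at most $\varepsilon r_n$ in range C.

Case 4 follows from (5.13) and (5.14). In case 5, $\phi_n$ is bounded below and the risk is at most $M_0^2$.

*Conclusion.* In cases 2–4, the exceptional event contributes at most $(\sqrt n+B)^2n^{-3}$ to the risk. Choose $\varepsilon$ with $C\varepsilon$ small compared with $1/B$. We have found a number $L_B$ such that, whenever $\min(n,\omega_n)\ge L_B$, the risk is at most $C'\phi_n$ for all $p$, and at most $(1+1/B)\psi_n$ in ranges A–D.

Let $B_n$ be the largest $B\le n$ with $L_B\le\min(n,\omega_n)$, and use the zero estimator if there is none. Then $B_n\to\infty$, so every fixed class is eventually covered. For each of the finitely many remaining $n$, the risk is bounded uniformly in $p$ while $\phi_n\ge1/n$. These $n$ are absorbed in the constant of (1.1). ∎

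### 5.4. Proof of Theorem 3.2

We take $\mu=0$. Constants now depend on the class.

*Range A.* Fix $\tau\in(M_0^{-1},M_0)$ and $\zeta\in(0,1)$, and put $k=\lceil\zeta n\rceil$. Give $\Sigma^{-1}$ the Wishart prior with $k$ degrees of freedom and mean $\tau^{-1}\mathrm{Id}$. By (5.1), with probability tending to one,

$$
\|\Sigma-\tau\mathrm{Id}\|_1\le\sqrt p\,\|\Sigma-\tau\mathrm{Id}\|\le Cp/\sqrt k\le Mp^{-\alpha},
$$

and then $\Sigma$ belongs to the class.

Let $\Psi=(k\tau\mathrm{Id}+\sum_iX_iX_i^{\mathsf T})/(k+n)$, where the $X_i$ are the observations. By conjugacy, $\Sigma=\Psi^{1/2}S_0^{-1}\Psi^{1/2}$. Here $S_0$ is independent of the data and is distributed as in Lemma 1 with $N=k+n$. Since $\|\Psi-\tau\mathrm{Id}\|\to0$ in probability, that lemma gives, in spectral norm,

$$
\Sigma=\Psi-\tau G/\sqrt{k+n}+o_P(\sqrt{p/n}),
$$

with $G$ independent of the data. By the inequality of Anderson (1955), a shift cannot increase the centered Gaussian measure of a symmetric convex set. Thus, for every matrix $D$,

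$$
\mathbb P\{\|G-D\|\le(2-\zeta)\sqrt p\}\le\mathbb P\{\|G\|\le(2-\zeta)\sqrt p\},
$$

and the right side tends to zero by the semicircle law. Every estimator therefore has error at least $(2-2\zeta)\tau\sqrt{p/(k+n)}$ with probability tending to one. Let $\zeta\to0$ and $\tau\to M_0$.

*Range B.* Fix $L$, let $z=p^{-1/2}(1,\dots,1)^{\mathsf T}$, and consider

$$
\Sigma_\theta=\tau\mathrm{Id}+z\theta^{\mathsf T}+\theta z^{\mathsf T},\qquad\theta\in[-L/\sqrt n,L/\sqrt n]^p,\qquad\tau=M_0-2L\sqrt{p/n}.
$$

These matrices are in the class for large $n$, because $\|\Sigma_\theta-\tau\mathrm{Id}\|_1\le2L\sqrt{p/n}\le Mp^{-\alpha}$. Given $\hat\Sigma$, put $\hat\theta=(\mathrm{Id}+zz^{\mathsf T})^{-1}(\hat\Sigma z-\tau z)$. Then $\|\hat\theta-\theta\|\le\|\hat\Sigma-\Sigma_\theta\|$.

The Fisher information for each $\theta_j$ is at most $n(1+1/p)/\lambda_{\min}^2(\Sigma_\theta)=(1+o(1))n/M_0^2$. Give the coordinates independent squared cosine priors, each with information $\pi^2n/L^2$. The van Trees inequality (Gill and Levit, 1995) bounds each Bayes risk below by the reciprocal of the sum of these two informations. Hence

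$$
\mathcal R_n^*\ge\frac{(1-o(1))\,p/n}{M_0^{-2}+\pi^2L^{-2}}.
$$

Let $L\to\infty$.

*Range C.* Fix $\vartheta\in(0,1)$ and $L$. Let $m=\lceil Lt_n\rceil$, which is at most $p$ for large $n$. Define an $m\times m$ matrix with zero diagonal by

$$
\Phi_{ij}=\tfrac12\vartheta\alpha M\max\{t_n,|i-j|+1\}^{-\alpha-1},\qquad i\ne j.
$$

Comparing sums with integrals and using (1.2) gives

$$
\sum_{i:|i-j|\ge k}\Phi_{ij}\le Mk^{-\alpha},\qquad\|\Phi\|_1\le r_n,\qquad n\sum_i\Phi_{ij}^2\le\vartheta^2M_0^2.
$$

The average row sum of $\Phi$, divided by $r_n$, tends to $\vartheta$ as $n\to\infty$ and then $L\to\infty$. Fix $L$ so that $\|\Phi\|\ge\vartheta^2r_n$ for large $n$.

Put $\tau=M_0-r_n$. For $z\in\{\pm1\}^m$, let $D_z=\operatorname{diag}(z)$ and $\Sigma_z=\tau\mathrm{Id}+D_z\Phi D_z$, with the perturbation placed in the first $m$ coordinates. These matrices belong to the class for large $n$. Let $P_0$ be the law of the data under $\tau\mathrm{Id}$, and let $\bar P$ be the uniform mixture over $z$.

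With $A=\Phi/\tau$ and $A_z=D_zAD_z$, Gaussian integration gives

$$
\mathbb E_0(d\bar P/dP_0)^2=\mathbb E_{z,z'}\det(\mathrm{Id}-A_zA_{z'})^{-n/2},
$$

where $z,z'$ are independent and uniform. Put $y=z\circ z'$. Then

$$
\operatorname{tr}A_zA_{z'}=y^{\mathsf T}(A\circ A)y,\qquad\|A_zA_{z'}\|_F^2=y^{\mathsf T}(A^2\circ A^2)y.
$$

For $\|X\|\le1/2$ we have $-\log\det(\mathrm{Id}-X)\le\operatorname{tr}X+\|X\|_F^2$. So the second moment is at most $\mathbb E\exp(y^{\mathsf T}Qy/2)$, where $Q=n(A\circ A+A^2\circ A^2)$.

The entries of $A^2$ are $O(1/n)$. Hence $Q$ has entries in $[0,C/t_n]$ and row sums at most $\vartheta^2+o(1)\le\vartheta$. Since these entries are nonnegative, replacing $y$ by a standard Gaussian vector increases every term of the exponential series. Therefore

$$
\mathbb E_0(d\bar P/dP_0)^2\le\det(\mathrm{Id}-Q)^{-1/2}\le\exp\Big(\frac{\operatorname{tr}Q}{2}+\frac{\|Q\|_F^2}{2(1-\vartheta)}\Big)\le C_*,\tag{5.17}
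$$

where $C_*$ does not depend on $n$.

The matrix $\tau\mathrm{Id}$ lies in $\mathcal C_{\alpha'}(M_0,M)$, and the rate (1.1) for $\alpha'$ is $o(r_n^2)$. So for each $\zeta>0$, the event $\{\|\hat\Sigma-\tau\mathrm{Id}\|>\zeta r_n\}$ has $P_0$-probability tending to zero. By (5.17) and the Cauchy–Schwarz inequality, its $\bar P$-probability also tends to zero. Outside this event, $\|\hat\Sigma-\Sigma_z\|\ge(\vartheta^2-\zeta)r_n$ for all $z$. Let $\zeta\to0$ and $\vartheta\to1$.

*Range D.* We use the following fact. Suppose that $k$ independent experiments carry independent fair binary labels, and that the two laws in each experiment satisfy $\int\min(dP,dP')\ge2h$. The posterior of the labels is a product, so

$$
\mathbb P\{\text{all labels are decoded correctly}\}\le(1-h)^k.\tag{5.18}
$$

Fix $\vartheta\in(0,1)$. Put $\delta=2\vartheta\sqrt{(\log p)/n}$ and $\tau=M_0/(1+\delta)$. Take $\Sigma$ diagonal with independent entries $\tau(1\pm\delta)$.

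For one coordinate, compare both laws with $N(0,\tau)^{\otimes n}$. Under that reference law, the sum of squares divided by $\tau$ is within $2\sqrt n$ of $n$ with probability at least $1/2$. On this event, both log likelihood ratios are at least

$$
-\tfrac14n\delta^2(1+O(\delta))-O(\delta\sqrt n)=-(\vartheta^2+o(1))\log p.
$$

So (5.18) applies with $k=p$ and $h=p^{-\vartheta^2-o(1)}$, and its right side tends to zero. An estimator with error less than $\tau\delta$ decodes every label. Thus $\mathcal R_n^*\ge(1-o(1))\tau^2\delta^2$. Let $\vartheta\to1$. ∎

### 5.5. Proof of Theorem 3.3

*Lower bound.* Take $\lfloor p/m\rfloor\to\infty$ disjoint blocks. On each block independently, use one of the laws $P_0$ and $\bar P$ from range C above, with equal probabilities. By (5.17) and Hölder's inequality,

$$
\int\min(dP_0,d\bar P)\ge\tfrac12\Big(\int\sqrt{dP_0\,d\bar P}\Big)^2\ge\frac1{2C_*}.
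$$

An estimator with error less than $\|\Phi\|/2$ decodes all the labels. By (5.18), $\mathcal R_n^*\ge(1-o(1))\vartheta^4r_n^2/4$. Let $\vartheta\to1$.

*Upper bound.* Use Section 5.3.1 with a fixed $B$ covering the class, $t=t_n$, and the known taper $w_*$. Replace $\hat A_I$ by

$$
\hat A_I'=(1-\zeta)\hat A_I+\zeta Y,\qquad\zeta=1/(16\alpha+1).
$$

With $E=Y-W\circ\Delta_I$ and $D=(1-W)\circ(\Delta_2)_I$, we have

$$
\hat A_I'-\Delta_I=(1-\zeta)(\hat A_I-W\circ\Delta_I)+\zeta E-D.
$$

Let $P'$ be the spectral projection of $D$ for the eigenvalues exceeding $\varepsilon s$ in modulus. By (5.7), its rank is at most $\eta_0m$ when $H$ is large. For a unit vector $x$, put $\chi=\|x-P'x\|$. The identity

$$
x^{\mathsf T}Ex=(P'x)^{\mathsf T}E(P'x)+(x+P'x)^{\mathsf T}E(x-P'x)
$$

and (3.2) give $|x^{\mathsf T}Ex|\le4\nu\chi+C\varepsilon s$.

Write $b=r_n/(2\alpha+1)$. By (5.10), $|x^{\mathsf T}Dx|\le b(1-\chi^2)+C\varepsilon s$. By (5.9), $\nu\le2\alpha b+C\varepsilon s$. Together with (3.1), these bounds give

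$$
\begin{aligned}
|x^{\mathsf T}(\hat A_I'-\Delta_I)x|&\le2\alpha b(1-\zeta)+8\alpha b\zeta\chi+b(1-\chi^2)+C\varepsilon s\\
&\le r_n-2\alpha b\zeta(1-8\alpha\zeta)+C\varepsilon s\\
&\le(1-c_\alpha+C\varepsilon)r_n.
\end{aligned}
$$

Average over the blocks using (2.1) and (5.8), add the pilot, and truncate as in Section 2.4. Since $\varepsilon$ is arbitrary, the upper bound follows. The last assertion of the theorem now follows from Theorem 3.2, because asymptotic minimaxity for $\alpha'$ implies the rate (1.1) for $\alpha'$. ∎

### 5.6. Proof of Lemma 1

By the Bartlett decomposition (Muirhead, 1982), $NS_0=TT^{\mathsf T}$ with $T=\sqrt N\,\mathrm{Id}+L+D_0$. Here $L$ is strictly lower triangular with independent standard normal entries, and $D_0$ is diagonal with entries $\chi_{N-i+1}-\sqrt N$. Thus

$$
S_0=\mathrm{Id}+\frac{L+L^{\mathsf T}}{\sqrt N}+\frac{2D_0}{\sqrt N}+\frac{(L+D_0)(L+D_0)^{\mathsf T}}{N}.
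$$

We have $\|\mathbb ED_0\|\le Cm/\sqrt N$. With the stated probability, $\|L\|\le C\sqrt m$ and $\|D_0-\mathbb ED_0\|\le\sqrt{2x}$. Take $G=L+L^{\mathsf T}$ and $D=2(D_0-\mathbb ED_0)/\sqrt N$. ∎

### 5.7. Proof of Lemma 2

We begin with a scalar model. On $\ell^2(\{0,1,\dots\})$, let $\mathcal Je_i=e_{i-1}+e_{i+1}$, with $e_{-1}=0$. Then $\langle e_0,\mathcal J^je_0\rangle=\mu_j$.

The operator $\mathcal J+\theta e_0e_0^*$ has essential spectrum $[-2,2]$. Solving the eigenvalue recurrence shows that it has further spectrum only when $|\theta|>1$. In that case there is one eigenvalue $\theta+1/\theta$, with unit eigenvector $z\propto(\theta^{-i})_{i\ge0}$, and $\langle z,e_0\rangle^2=1-\theta^{-2}$. It follows that

$$
\|f(\mathcal J+\theta e_0e_0^*)-\theta e_0e_0^*\|\le1+2\varepsilon\qquad\text{for all real }\theta.\tag{5.19}
$$

Indeed, if $|\theta|\ge1+2\varepsilon$, the norm is $|\theta|\,\|zz^*-e_0e_0^*\|=1$. Otherwise the two terms are semidefinite of the same sign, each with norm at most $1+2\varepsilon$.

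Next we approximate the error by a polynomial. Let $A$ and $X$ be bounded self-adjoint operators with $\|X\|\le3$. Put $c=4\sqrt{-1}$ and $Q=(A-c)^{-1}$. The function $f_0(y)=y-f(y)$ is continuous and vanishes at infinity, and

$$
f(A+X)-A=X-f_0(A+X).
$$

By the Stone–Weierstrass theorem, $f_0$ is a uniform limit of polynomials in $(y-c)^{-1}$ and $(y-\bar c)^{-1}$. The series $(A+X-c)^{-1}=\sum_kQ(-XQ)^k$ converges uniformly in $A$ and $X$. Hence there is a noncommutative polynomial $h$, depending only on $\varepsilon$, such that on every Hilbert space

$$
\|f(A+X)-A-h(X,Q,Q^*)\|\le\varepsilon/3.\tag{5.20}
$$

Suppose the lemma is false. Take counterexamples $(A_i,Z_i,R_i,P_i)$ with $\gamma_i\to0$, and put $Q_i=(A_i-c)^{-1}$. Bounded sequences of matrices of these sizes, modulo sequences tending to zero, form a $C^*$-algebra whose norm is $\limsup_i\|\cdot\|$. Represent it faithfully on a Hilbert space.

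Let $Z,P,Q$ be the images of $(Z_i+R_i)$, $(P_i)$ and $(Q_i)$. Then $\|Z\|\le2$ and $PZ^jP=\mu_jP$ for all $j$. The operator $Q$ is normal, commutes with $P$, and equals $-1/c$ on $\ker P$. Its spectrum lies in the closure of $\{(\theta-c)^{-1}:\theta\in\mathbb R\}$.

Let $\mathcal K$ be the closed span of the spaces $Z^j\operatorname{ran}P$, $j\ge0$. It reduces $Z$ and $Q$. On $\mathcal K^\perp$, the operator $Q$ is the resolvent of zero and $f(Z)=0$. By (5.20), $h(Z,Q,Q^*)$ has norm at most $\varepsilon/3$ there.

The moment identities show that $Z^jx\mapsto\mathcal J^je_0\otimes x$ extends to a unitary map from $\mathcal K$ onto $\ell^2\otimes\operatorname{ran}P$. Under this map, $Z$ becomes $\mathcal J\otimes\mathrm{Id}$ and $Q$ becomes

$$
e_0e_0^*\otimes Q|_{\operatorname{ran}P}-c^{-1}(\mathrm{Id}-e_0e_0^*)\otimes\mathrm{Id}.
$$

Apply the spectral theorem to $Q|_{\operatorname{ran}P}$. By continuity of $h$, the norm of $h(Z,Q,Q^*)$ on $\mathcal K$ is at most the supremum of its norms in the scalar models $X=\mathcal J$, $A=\theta e_0e_0^*$, $\theta\in\mathbb R$. By (5.19) and (5.20), this supremum is at most $1+2\varepsilon+\varepsilon/3$.

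One more use of (5.20) gives

$$
\limsup_i\|f(A_i+Z_i+R_i)-A_i\|\le1+2\varepsilon+2\varepsilon/3<1+3\varepsilon,
$$

a contradiction. ∎

### 5.8. Proof of Lemma 3

Apply (5.1) with $x=7\ell$ to all pairs of coordinates, all blocks of length $\lceil\ell\rceil$, and all blocks of length $2b$ with $b$ in the grid. The total failure probability is $O(n^{-4})$.

The tail condition gives $\|(1-F_{\lceil\ell\rceil})\circ\Sigma\|_1\to0$ uniformly over the classes considered. Hence $\max_{|I|=\lceil\ell\rceil}\|\Sigma_I\|=\|\Sigma\|-o(1)$. This maximum differs from $\hat\tau$ by at most $21\|\Sigma\|\sqrt{\ell/N}\le0.21\|\Sigma\|$, which proves the bounds on $\hat\tau$.

Next, $|S_{ij}-\sigma_{ij}|\le21\|\Sigma\|\sqrt{\ell/N}\le\lambda$. This gives the bound on $V_b=(1-T_b)\circ(\Sigma-s_\lambda(S))$. The bound on $U_b$ follows from $\|T_b\circ A\|\le3\max_{|I|=2b}\|A_I\|$.

Finally, let $b$ satisfy (5.4), and let $b'>b$ be a grid point. Then

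$$
\|\tilde\Sigma_b-\tilde\Sigma_{b'}\|\le120\|\Sigma\|\sqrt{(b'+\ell)/N}+2Mb^{-\alpha}\le\Lambda\hat\tau\sqrt{(b'+\ell)/N},
$$

so $\hat b\le b$. ∎
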